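\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\quotient}{/\hspace{-1.2mm}/}
\newcommand{\M}{\overline{M}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}

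\begin{document}

\title{Blow-ups of linear subspaces as quotients, via splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doran and Giansiracusa showed that an iterated blow-up of projective space along linear subspaces is a GIT quotient of affine space by a solvable group. We give a short proof. The subspaces are images of coordinate subspaces under one linear map, and this map has a right inverse adapted to any given one of them. Vanishing to a prescribed order along the subspaces thereby becomes a condition on monomials, and the same condition describes when denominators can be cleared. This computes the Cox ring as a ring of invariants, over the ring of definition, with no study of orbits or torsors. We also determine, over a field, exactly when the theorem remains true if the centers of the blow-ups are singular.
\end{abstract}

\maketitle

\section{Introduction}

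\subsection{The main theorem and its setting}

A hypersurface in projective space is described by a single polynomial, and many questions about it become questions about the monomials that occur. Cox's homogeneous coordinates extend this description to toric varieties \cite{Cox95}. Blow-ups of projective space are rarely toric, but it has been understood since Nagata's work on Hilbert's fourteenth problem \cite{Nag59} that their linear systems can appear among the invariants of a vector group. Doran and Giansiracusa \cite{DG14} carried this idea to blow-ups along linear subspaces of any dimension. The purpose of this note is to give a simpler proof of their theorem.

If a group $\Gamma$ acts on $\mathbb{A}=\Spec R$ and $\chi$ is a character of $\Gamma$, the \emph{GIT quotient} is
\[
\mathbb{A}\quotient_\chi\Gamma:=\Proj\bigoplus_{\ell\ge0}\{\text{semi-invariants in $R$ of weight $\ell\chi$}\}.
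\]
Below, this graded ring will be the section ring of a very ample line bundle and will be generated in degree one, as required in \cite[\S3.4]{DG14}.

\begin{theorem}[{\cite[Theorem 1.1]{DG14}}]\label{intro:quotient}
Let $X$ be the iterated blow-up of $\PP^r$ along linear subspaces $L_1,\ldots,L_s$ defined over a Noetherian domain $k$, with smooth centers or, more generally, with integral exceptional divisors. Then for some $t\ge0$ there are an action of $\Gamma=\Ga^t\rtimes\Gm^{s+1}$ on $\mathbb{A}^{r+s+t+1}$, a character $\chi$, and an isomorphism
\[
X\cong\mathbb{A}^{r+s+t+1}\quotient_\chi\Gamma,
\]
all defined over $k$.
\end{theorem}

For smooth centers, $k$ may also have zero-divisors (\S\ref{sec:rings}). The condition on the exceptional divisors is not stated in \cite{DG14}, where each blow-up is tacitly assumed to contribute one prime divisor. It costs no generality: over a field the conclusion of the theorem \emph{implies} this condition (Proposition \ref{prop:converse}), and with singular centers both can fail (Example \ref{ex:singular}).

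\subsection{A linear replacement for the additive torsor}

We use the action constructed in \cite{DG14}. It comes from a linear surjection $A:k^N\to k^{r+1}$ that carries coordinate subspaces $L_i'\subset\PP^{N-1}$ onto the $L_i$. The iterated blow-up $X'$ along the $L_i'$ is toric, and $G=\ker A$ acts on its Cox ring $R$. The original proof lifts the rational map $X'\dashrightarrow X$ to universal torsors. It shows that the lift is a $G$-torsor outside codimension two, using separating invariants, a passage to a reductive group, and descent. It then recognizes the base of that torsor through the homotopy invariance of the Picard group.

We replace these steps by a direct comparison in each degree. Let $\pp_i$ and $\qq_i$ be the ideals of $L_i$ and $L_i'$. For $D=dH-\sum m_iE_i$ we show that
\begin{equation}\label{eq:chain}
H^0(X,D)\;\cong\;\Big(\bigcap_i\pp_i^{m_i}\Big)_d\;\cong\;\Big(\bigcap_i\qq_i^{m_i}\Big)_d^{G}\;\cong\;R_D^G.
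\end{equation}
The first isomorphism is the usual description of a linear system on a blow-up. The third is a comparison of exponents, since the $\qq_i$ are monomial ideals. The second is composition with $A$, and it is inverted by composition with \emph{any} right inverse of $A$. In general no right inverse lifts every $L_i$ to $L_i'$. But the conditions can be checked one at a time, with a different right inverse for each $i$. Taking $\Proj$ along an ample class then gives Theorem \ref{intro:quotient}.

\subsection{Cox rings and the case of points}

Summing \eqref{eq:chain} over all $D$ gives the companion result.

\begin{theorem}[{\cite[Theorem 1.2]{DG14}}]\label{intro:Cox}
For $X$ as in Theorem \ref{intro:quotient}, there is an isomorphism of graded rings $\Cox(X)\cong\Cox(X')^{\Ga^t}$.
\end{theorem}

When the $L_i$ are points this is due to Mukai \cite{Muk01}, building on \cite{Nag59}. Our argument descends from his, and the plan of inverting the exceptional variables and then clearing denominators is theirs. The closest model is the account of Sturmfels and Xu \cite[\S2]{SX10}. They bound the degree of an invariant in each variable, and they convert these bounds into multiplicities at points by a lemma of Emsalem and Iarrobino on differential operators in characteristic zero. Our splittings take the place of that lemma, for subspaces of any dimension and over any ring. The first isomorphism in \eqref{eq:chain} is standard; compare the saturated Rees algebras of \cite[\S5]{HKL16}.

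\subsection{The moduli space $\M_{0,n}$}

The map $A$ may be chosen economically, and for Kapranov's model of $\M_{0,n}$ its kernel has rank one. Let $J$ run over the subsets of $\{1,\ldots,n-1\}$ with $1\le|J|\le n-4$, let $R=k[y_1,\ldots,y_{n-1},(x_J)_J]$, and put $z_j=\prod_{J\ni j}x_J$.

\begin{corollary}[{cf.\ \cite[Corollary 1.3]{DG14}}]\label{intro:M0n}
Let $n\ge5$, and let $\Ga$ act on $R$ by fixing each $x_J$ and sending $y_j$ to $y_j+\lambda z_j$. Then
\[
\Cox(\M_{0,n})\cong R^{\Ga}=R\cap k\Big[\Big(\frac{y_i}{z_i}-\frac{y_j}{z_j}\Big)_{i,j},(x_J^{\pm1})_J\Big].
\]
\end{corollary}

In this case the comparison of exponents appears in work of Doran, Giansiracusa and Jensen \cite[\S3.1]{DGJ14}, who assume the corollary and use it to compute divisor classes. We do not revisit the modular interpretation or the non-linearizability established in \cite{DG14}.

\subsection{Organization}

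In \S2 we fix conventions and prove two standard facts about blow-ups. The results stated above are proved in \S3. The last section, which those proofs do not use, treats rings with zero-divisors and singular centers.

\section{Background}

\subsection{Iterated blow-ups}\label{sec:blowups}

Let $k$ be a Noetherian domain, $V=k^{r+1}$, $S=\Sym V^*$ and $\PP^r=\Proj S$. Each $L_i$ is the space of lines in a direct summand $W_i\subset V$. Its ideal $\pp_i\subset S$ is generated by the linear forms vanishing on $W_i$. A non-positive power of an ideal means the unit ideal.

Set $X_0=\PP^r$ and let $X_i\to X_{i-1}$ be the blow-up along the strict transform $Z_i$ of $L_i$. Thus the \emph{center} $Z_i$ is the schematic closure of $L_i^\circ:=L_i\setminus\bigcup_{j<i}L_j$. Put $X=X_s$. We write $H$ for the pull-back to $X$ of the hyperplane class. The \emph{exceptional divisor} $E_i\subset X$ is the scheme-theoretic preimage of $Z_i$; it is an effective Cartier divisor.

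As usual, we take each $L_i$ to be non-empty, of codimension at least two, and not contained in an earlier $L_j$. Any other subspace has as its center the empty set or a divisor, whose blow-up leaves a smooth scheme unchanged. To count such a trivial step in $s$, add to the quotient presentation a factor $\mathbb{A}^1$, scaled by a new factor $\Gm$ on which $\chi$ is trivial.

\begin{lemma}\label{lem:smooth}
If the centers are smooth over $k$, then the exceptional divisors are integral.
\end{lemma}

\begin{proof}
We argue by induction on $s$. The scheme $X_{s-1}$ is smooth over $k$, so $E_s$ is a projective bundle over the integral scheme $Z_s$. For $j<s$, let $e_j$ and $e_s$ be local equations of $E_j$ and $E_s$ at a point of $E_j\cap E_s$. Then $e_s$ is prime, and it does not divide $e_j$ because $L_s\not\subset L_j$. Hence $e_s$ is a non-zero-divisor modulo $e_j$. So $E_j\setminus E_s$, which is integral by induction, is schematically dense in $E_j$.
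\end{proof}

\subsection{Forms with assigned multiplicities}\label{sec:forms}

Let $\Lambda$ be the free abelian group on $H,E_1,\ldots,E_s$, and set $\Cox(X):=\bigoplus_{D\in\Lambda}H^0(X,D)$. For smooth centers over a field, $\Lambda=\Pic(X)$ and this is the usual Cox ring.

A blow-up is an isomorphism away from its center. Therefore $U:=X\setminus\bigcup E_i$ equals $\PP^r\setminus\bigcup L_i$, and $X\setminus\bigcup_{j\ne i}E_j$ is an open subscheme of the single blow-up $\Bl_{L_i}\PP^r$. This open subscheme contains the generic point $\eta_i$ of the exceptional divisor of $\Bl_{L_i}\PP^r$, because the earlier subspaces do not contain $L_i$ and the later centers have codimension at least two. The local ring at $\eta_i$ is a discrete valuation ring, a local equation of $E_i$ is a uniformizer, and a form $f\in S$ satisfies
\begin{equation}\label{eq:order}
\ord_{\eta_i}f\ge m\iff f\in\pp_i^m.
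\end{equation}
Indeed, this is the familiar description of the blow-up of one linear subspace over the fraction field of $k$. Membership in $\pp_i^m$ can be tested over that field, since $\pp_i^m$ is a direct summand of the $k$-module $S$.

\begin{lemma}\label{lem:sections}
Suppose the $E_i$ are integral. For $D=dH-\sum m_iE_i$, restriction to $U$ identifies $H^0(X,D)$ with
\[
S(D):=S_d\cap\pp_1^{m_1}\cap\cdots\cap\pp_s^{m_s}.
\]
These identifications respect multiplication.
\end{lemma}

\begin{proof}
On a Noetherian scheme, sections of a line bundle extend uniquely across a closed subscheme locally cut out by a regular sequence of length at least two \cite[5.10.5]{EGA4}. Hence $H^0(U,D)=H^0(\PP^r,\OO(d))=S_d$.

Now view $f\in S_d$ as a rational section of $\OO(D)$. At any point of $X$ it has the form $c/\prod e_i^{b_i}$, where $c$ is regular, the $e_i$ are equations of the $E_i$ through the point, and $b_i\ge0$. If $b_i>0$ and there is no pole at $\eta_i$, then $c$ vanishes at the generic point of the integral scheme $E_i$, so we can cancel a factor $e_i$. Thus $f$ extends to $X$ if and only if it has no pole at any $\eta_i$. As a section of $\OO(D)$ its order there is $\ord_{\eta_i}f-m_i$, so \eqref{eq:order} finishes the proof.
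\end{proof}

\section{Main construction}

Up to and including Proposition \ref{prop:invariants}, this section makes no reference to $X$, and $k$ may be any commutative ring. Invariance is meant in the sense of group schemes, that is, under points of the group with values in every $k$-algebra.

\subsection{The action}

Choose vectors $a_1,\ldots,a_N\in V$ that include a basis, together with subsets $J_1,\ldots,J_s\subset\{1,\ldots,N\}$ such that $\{a_j\}_{j\in J_i}$ generates $W_i$. For instance, list a basis of $V$ followed by generators of each $W_i$. Let $A:k^N\to V$ have columns $a_j$. Its kernel is free of rank $t:=N-r-1$, and we regard it as a group $G\cong\Ga^t$. Put
\[
R:=k[y_1,\ldots,y_N,x_1,\ldots,x_s],\qquad z_j:=\prod_{i\,:\,j\in J_i}x_i,\qquad u_j:=\frac{y_j}{z_j}.
\]
Then $\Spec R=\mathbb{A}^{r+s+t+1}$, and $R$ is a subring of
\[
\widetilde R:=k[u_1,\ldots,u_N][x_1^{\pm1},\ldots,x_s^{\pm1}].
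\]
Let $\lambda\in G$ act on $\widetilde R$ by fixing the $x_i$ and translating $u$ to $u+\lambda$. This sends $y_j$ to $y_j+\lambda_jz_j$, so it preserves $R$. Grade $\widetilde R$ by $\Lambda$, with
\[
\deg x_i=E_i,\qquad\deg u_j=H-E_1-\cdots-E_s.
\]
The $y_j$ are homogeneous, so the torus $T\cong\Gm^{s+1}$ with character group $\Lambda$ also acts on $R$. It scales all the $u_j$ by the same character, so it conjugates translation by $\lambda$ into translation by a scalar multiple of $\lambda$. We obtain an action of $\Gamma:=G\rtimes T$ on $\Spec R$.

\subsection{Splitting the projection}

The coordinate subspace $k^{J_i}\subset k^N$ has ideal $\qq_i:=(u_j:j\notin J_i)\subset k[u]$.

\begin{lemma}\label{lem:split}
The map $f\mapsto f\circ A$ is an isomorphism $S\to k[u]^G$. For all $i$ and $m$, we have $f\in\pp_i^m$ if and only if $f\circ A\in\qq_i^m$.
\end{lemma}

\begin{proof}
Let $\sigma:V\to k^N$ be any linear right inverse of $A$. The polynomial $f\circ A$ is invariant, and it determines $f=(f\circ A)\circ\sigma$. Conversely, $\sigma Au-u$ is a $k[u]$-valued point of $G$, so an invariant $F$ satisfies $F=(F\circ\sigma)\circ A$.

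Now fix $i$. Since $A$ maps $k^{J_i}$ onto $W_i$, we may choose $\sigma$ with $\sigma(W_i)\subset k^{J_i}$, by lifting $W_i$ and a complement separately. Composition with $A$ then sends $\pp_i$ into $\qq_i$, and composition with $\sigma$ sends $\qq_i$ into $\pp_i$. Both are ring homomorphisms, so the same holds for $m$-th powers.
\end{proof}

\subsection{Clearing denominators and the main theorems}

Write $R_D^G$ for the module of $G$-invariant elements of $R$ of degree $D$.

\begin{proposition}\label{prop:invariants}
For every $D=dH-\sum m_iE_i$, the map
\[
f\longmapsto f(Au)\prod_ix_i^{d-m_i}
\]
is an isomorphism $S(D)\to R_D^G$. These maps respect multiplication.
\end{proposition}

\begin{proof}
An element of $\widetilde R$ of degree $D$ is uniquely of the form $F(u)\prod x_i^{d-m_i}$, with $F$ a form of degree $d$. It is invariant if and only if $F$ is. For a monomial $u^\alpha$ of degree $d$ we have
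\[
u^\alpha\prod_ix_i^{d-m_i}=y^\alpha\prod_ix_i^{\left(\sum_{j\notin J_i}\alpha_j\right)-m_i}.
\]
The exponent of $x_i$ on the right is non-negative exactly when $u^\alpha\in\qq_i^{m_i}$. Distinct $\alpha$ give distinct Laurent monomials, so our element lies in $R$ if and only if $F\in\qq_i^{m_i}$ for all $i$. By Lemma \ref{lem:split}, the invariant forms $F$ with this property are exactly the $f\circ A$ with $f\in S(D)$. Multiplicativity is clear from the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:quotient}]
By Lemma \ref{lem:smooth} the $E_i$ are integral in either case. The negative of the exceptional divisor of a blow-up is relatively ample, so some $D=dH-\sum m_iE_i$ with all $m_i>0$ is ample on the projective $k$-scheme $X$. As in \cite[\S3.4]{DG14}, replace $D$ by a multiple that is very ample and whose section ring is generated in degree one. Let $\chi$ be the character of $\Gamma$ that is trivial on $G$ and equal to $D$ on $T$. The semi-invariants of weight $\ell\chi$ form the module $R^G_{\ell D}$. By Proposition \ref{prop:invariants} and Lemma \ref{lem:sections},
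\[
\mathbb{A}^{r+s+t+1}\quotient_\chi\Gamma=\Proj\bigoplus_{\ell\ge0}R_{\ell D}^G\cong\Proj\bigoplus_{\ell\ge0}H^0(X,\ell D)\cong X.
\]
Every map used is defined over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:Cox}]
Since $T$ normalizes $G$, the subring $R^G$ is graded. Summing over $D\in\Lambda$ gives $\Cox(X)\cong R^G$. Now $X'$ is the iterated blow-up of $\PP^{N-1}$ along the $L_i'=\PP(k^{J_i})$. Its centers are orbit closures in smooth toric schemes, so they are smooth. Apply the result just proved to $X'$, with the identity matrix for $A$ and the same sets $J_i$. The graded ring $R$ is unchanged and the additive group is trivial, so $\Cox(X')\cong R$.
\end{proof}

\subsection{Kapranov's configuration}

\begin{proof}[Proof of Corollary \ref{intro:M0n}]
Let $A$ be the quotient map $k^{n-1}\to V=k^{n-1}/k(1,\ldots,1)$, and let $W_J=A(k^J)$. The iterated blow-up of $\PP^{n-3}$ along these subspaces, in order of increasing dimension, has smooth centers and is isomorphic to $\M_{0,n}$; see \cite{Kap93} and \cite[\S6.2]{Has03}. Here $G=\Ga$ acts as stated, so $\Cox(\M_{0,n})\cong R^{\Ga}=R\cap\widetilde R^{\Ga}$. By Lemma \ref{lem:split}, $\widetilde R^{\Ga}$ is generated by the $x_J^{\pm1}$ and the differences $u_i-u_j$.
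\end{proof}

\section{Arbitrary base rings and singular centers}

\subsection{Rings with zero-divisors}\label{sec:rings}

Let $k$ be any Noetherian ring. The convention that $L_i$ lies in no earlier subspace now reads: $L_i^\circ$ is schematically dense in $L_i$. We claim that Theorem \ref{intro:quotient} still holds when the centers are smooth over $k$. Proposition \ref{prop:invariants} is valid over any ring, so we need only show that $H^0(X,D)=S(D)$ when all $m_i\ge0$.

We argue by induction on $s$. Write $D=D'-m_sE_s$, and let $\mathcal{J}$ be the ideal sheaf of $Z_s\subset X_{s-1}$. This is a regular immersion, so its blow-up $\pi$ satisfies $\pi_*\OO(-mE_s)=\mathcal{J}^m$ for $m\ge0$ \cite[VII, Lemme 3.5]{SGA6}. Hence $H^0(X,D)$ consists of those $f\in H^0(X_{s-1},D')=S(D')$ that vanish to order at least $m_s$ along $Z_s$. Each $\mathcal{J}^a/\mathcal{J}^{a+1}$ is locally free on $Z_s$, so this vanishing can be tested along the schematically dense open subset $L_s^\circ$. For the same reason, the condition $f\in\pp_s^{m_s}$ can be tested along $L_s^\circ\subset L_s$. Near $L_s^\circ$ the two conditions coincide, and the claim follows.

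\subsection{The condition on the exceptional divisors}

Over a field, Theorem \ref{intro:quotient} covers every configuration for which its conclusion is true.

\begin{proposition}\label{prop:converse}
Let $k$ be a field and let $X$ be as in \S\ref{sec:blowups}, with arbitrary centers. If $X$ is a GIT quotient of an affine space by any action of a group $\Gamma=\Ga^t\rtimes\Gm^{s+1}$, then the $E_i$ are integral.
\end{proposition}

\begin{proof}
We may assume $k$ is algebraically closed. Let $B$ be the coordinate ring of the affine space, let $C_\ell\subset B$ consist of the semi-invariants of weight $\ell\chi$, and let $K\subset\operatorname{Frac}(B)^\Gamma$ be the function field of $X$. The standard affine charts of $X$ have coordinate rings $B[1/h]^\Gamma=B[1/h]\cap K$, for $0\ne h\in C_\ell$ and $\ell>0$. So $X$ is normal, and each of these rings is a Krull domain defined by valuations $\ord_q|_K$ with $q\in B$ irreducible. A defining family of a Krull domain contains the localization at every height one prime \cite[Theorem 12.3]{Mat86}. Thus for each prime divisor $P\subset X$ there is an irreducible $q_P\in B$ such that $\ord_{q_P}|_K$ is a positive multiple of $\ord_P$. Distinct $P$ give non-associate $q_P$. Each $q_P$ divides a non-zero element of some $C_\ell$ with $\ell>0$, namely the numerator of a function vanishing along $P$. Since $\Gamma$ is connected, $q_P$ is therefore a semi-invariant.

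Take any $s+2$ prime divisors. The character group of $\Gamma$ has rank $s+1$, so some non-trivial Laurent monomial $g$ in the corresponding $q_P$ is invariant. Its denominator divides a non-zero $h$ in some $C_\ell$ with $\ell>0$, so $gh\in C_\ell$ and $g\in K$. The divisor of $g$ on $X$ is non-zero and is supported on the chosen prime divisors.

If $\bigcup E_i$ had more than $s$ components, we could apply this to $s+1$ of them and the strict transform of a hyperplane. We would get a non-constant rational function on $\PP^r$ with divisor supported on one hyperplane, which is absurd. So the only components are the closures of the points $\eta_1,\ldots,\eta_s$ of \S\ref{sec:forms}. Of these points $E_i$ contains only $\eta_i$, and it is reduced there. Being a Cartier divisor on a normal variety, it is integral.
\end{proof}

\begin{example}\label{ex:singular}
In affine coordinates $v_1,\ldots,v_5$ on $\PP^5$, take
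\begin{align*}
L_1&=\{v_1=v_2=0\},& L_3&=\{v_2=v_4,\ v_5=0\},\\
L_2&=\{v_3=v_4=0\},& L_4&=\{v_2=v_4=0,\ v_1=v_3=v_5\}.
\end{align*}
On the chart of $X_2$ where $v_2=av_1$ and $v_4=bv_3$, the center $Z_3$ is the singular variety $av_1-bv_3=v_5=0$. Hence one chart of $X_3$ is the quadric $av_1-bv_3=cv_5$ in $\mathbb{A}^6$. There $Z_4$ is the line $a=b=c=v_1-v_5=v_3-v_5=0$. The equation of the quadric can be written as
\[
(a-b-c)v_5+a(v_1-v_5)-b(v_3-v_5)=0,
\]
so its initial form along $Z_4$ is $(a-b-c)v_5$. Over this chart, $E_4$ is therefore the reducible hypersurface $(a-b-c)v_5=0$ in $\mathbb{A}^1\times\PP^4$. By Proposition \ref{prop:converse}, $X$ is not a GIT quotient of an affine space by any group $\Ga^t\rtimes\Gm^5$.

Ordering the subspaces by dimension does not prevent this. Add six coordinates, and append two of them to the equations of each of $L_1,L_2,L_3$. All four subspaces of $\PP^{11}$ then have codimension four, and the last chart and its center are simply multiplied by $\mathbb{A}^6$.
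\end{example}

\end{document}
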